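# Thermal vs quantum decoherence in arrays of Bose-Einstein condensates: bounds uniform in temperature and distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase coherence of a chain of Josephson-coupled condensates is determined through rigorous bounds. At integer filling and small $E_C/E_J$, the logarithm of the phase correlation function is the sum of a classical thermal term and a harmonic quantum term. The relative error is $O((E_C/E_J)^{1/5})$, uniformly in the temperature, the distance and the number of wells. The classical coherence length therefore remains valid at arbitrarily low temperature, while quantum fluctuations lower the interference peaks by a power of $T$. Non-integer filling, tilts and on-site disorder are shown never to reduce the coherence, at any coupling.

&nbsp;

The coherence factor of two weakly linked condensates, calculated as a function of temperature by Pitaevskii and Stringari [1], has become a tool for thermometry [2]. For a chain of condensates these authors obtained the phase correlations only in the classical regime, well above the plasma energy. At zero temperature an algebraic decay is expected instead [3]. The region in between has been described by harmonic fluid theory [4] and, in the work closest to the present one, by an effective potential approximation [5]. Neither provides an error estimate. The obstacle is that phase slips, however rare, become numerous in the space-time region that fixes the coherence length as $T\to0$. Such vortices have been controlled rigorously in classical planar models, from the work of Fröhlich and Spencer [6] to the recent sharp asymptotics of [7,8]. The quantum array, however, corresponds to a long cylinder with a continuous time direction of arbitrary circumference. For its superfluid regime we know only of upper bounds on the phase correlations, of the McBryan-Spencer type [9,10].

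In this letter we prove matching upper and lower bounds which cover the classical regime, the ground state and the whole crossover, for two wells as well as for arbitrarily many.

Let us consider $N_s\ge2$ wells with the Hamiltonian
$$
\hat H=\frac{E_C}{4}\sum_{j=1}^{N_s}(\hat n_j-q_j)^2-E_J\sum_{j=1}^{N_s-1}\cos(\Phi_{j+1}-\Phi_j),\tag{1}
$$
where $\hat n_j=-i\partial/\partial\Phi_j$ acts on $2\pi$-periodic functions. The real offsets $q_j$, absent in [1], describe non-integer filling or an external potential. We study the thermal average $\alpha_{kl}=\langle\cos(\Phi_k-\Phi_l)\rangle$ at distance $r=l-k\ge1$, with the total number $\sum_j n_j$ either fixed or unrestricted. The array is called *commensurate* if $q=0$ and the total is zero or unrestricted. We write $\alpha^0_{kl}$ for $q=0$ and total zero; for $N_s=2$ this is the coherence factor of [1]. The relevant parameters are
$$
\hbar\omega_0=\sqrt{\frac{E_CE_J}{2}},\quad \beta=\frac{\hbar\omega_0}{T},\quad K=\sqrt{\frac{2E_J}{E_C}},\quad \epsilon=K^{-2/5}.
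$$
The classical coherence factor is $\alpha_{cl}=I_1(K\beta)/I_0(K\beta)$, where $K\beta=E_J/T$ and $I_n$ are modified Bessel functions. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are numerical, and may change from line to line.

Two inequalities hold at every coupling and temperature:
$$
\alpha_{kl}\ge\alpha_{kl}^0\quad\text{(any offsets)},\qquad \alpha_{kl}\le\alpha_{cl}^{\,r}\quad\text{(commensurate)}.\tag{2}
$$
To state the main result we introduce the modes $u_m(j)=\sqrt{2/N_s}\cos[\pi m(j-\frac12)/N_s]$, $1\le m<N_s$, with frequencies $\lambda_m=2\sin(\pi m/2N_s)$. The amplitudes $\Delta_m=u_m(k)-u_m(l)$ satisfy $\sum\Delta_m^2=2$ and $\sum\Delta_m^2/\lambda_m^2=r$. Define
$$
G=\sum_m\frac{\Delta_m^2}{2\lambda_m}\coth\frac{\beta\lambda_m}{2},\qquad W=\frac{G-r/\beta}{2K},\qquad \Gamma=r\ln\frac1{\alpha_{cl}}+W.\tag{3}
$$
Thus $e^{-W}$ is the purely quantum Debye-Waller factor. *If $K$ exceeds a numerical constant, then for all $T\ge0$, $N_s$, $k$ and $l$,*
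$$
e^{-(1+C\epsilon)\Gamma}\le\alpha_{kl}\le e^{-(1-C\epsilon)\Gamma}.\tag{4}
$$
*The lower bound holds for arbitrary offsets, and the upper bound in the commensurate case.* The product form $e^{-\Gamma}=\alpha_{cl}^re^{-W}$ is the one proposed in [5], without the Hartree renormalization.

We take $K$ large in the proof of (4), and $T>0$, since $T=0$ follows by a limit at fixed $N_s$. One has $0\le W\le\beta/12K$ and $\ln(1/\alpha_{cl})\ge c/(1+K\beta)$. Moreover $\ln(1/\alpha_{cl})=1/2K\beta+O((K\beta)^{-2})$ for large $K\beta$. Hence
$$
\Gamma=[1+O(\epsilon)]\times\begin{cases}r\ln(1/\alpha_{cl}),&\beta^2\le\epsilon,\\ G/2K,&\beta^2\ge\epsilon,\end{cases}\tag{5}
$$
and the two ranges can be treated separately.

Let us first derive (2). In the variables $h_j=n_1+\dots+n_j$, with $h_0=0$, the operator $e^{i(\Phi_k-\Phi_l)}$ adds to $h$ the vector $s$ with $s_j=1$ for $k\le j<l$ and $s_j=0$ otherwise. The Feynman-Kac formula gives $\alpha_{kl}=Z(s)/Z(0)$, with
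$$
Z(s)=\sum_{h(0)}\mathbb E\Big[e^{-\frac1{2K}\int_0^\beta\sum_j(h_j-h_{j-1}-q_j)^2d\tau};\ h(\beta)=h(0)+s\Big].\tag{6}
$$
Here $h_1,\dots,h_{N_s-1}$ are independent walks which jump by $+1$ and by $-1$ at rate $K/2$ each. Since $\hat H$ is real and symmetric in this basis, $Z(s)=Z(-s)$. A fixed total $h_{N_s}$ can be absorbed in $q_{N_s}$, and the unrestricted state is a mixture of states with fixed total. For lower bounds we may therefore set $h_{N_s}=0$.

We compare such sums by Ginibre's duplication of variables [11]. For nonnegative weights on a lattice $\mathbb Z^d$, write $p\succeq p'$ if the kernel
$$
\mathcal K(u,u')=p\Big(\frac{u+u'}2\Big)\,p'\Big(\frac{u-u'}2\Big),
$$
set to zero unless $u\equiv u'$ mod 2, is positive semidefinite. The relation is preserved by products of weights, by Schur's theorem. It is also preserved when both weights are summed over the level sets of an integer linear map, because the kernel is then summed over the same sets. Positivity of a $2\times2$ minor gives
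$$
p(x+s)\,p(x-s)\,p'(0)^2\ge p(x)^2\,p'(s)^2.\tag{7}
$$
For lattice Gaussians this is the inequality of Regev and Stephens-Davidowitz [12].

Two examples are needed. First, $I_n(J)\succeq I_n(J)$ as functions of $n$, since the kernel is the Fourier transform of $e^{2J\cos\theta\cos\theta'}$, whose power series is a sum of positive rank-one kernels. Second, $e^{-A+\ell}\succeq e^{-A'}$ if $\ell$ is linear and $A\le A'$ are quadratic forms. Indeed, on each parity class the kernel has the form $F(u)F(u')e^{(A'-A)(u,u')/2}$.

Now replace the integral in (6) by a Riemann sum, which converges by dominated convergence. The variables are $h(0)$ and the increments of the walks. Their weight is a product of Bessel factors and a Gaussian factor, and $s$ is a linear function of them. By (7) with $x=0$, *removing the offsets and increasing the quadratic form can only lower $Z(s)/Z(0)$*. This proves the first inequality (2). For the second, lower the discretized form to a small multiple of $\sum_jh_j(0)^2$. The junctions then decouple and the ratio becomes $\alpha_{cl}^r$.

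The upper bound (4) for $\beta^2\le\epsilon$ follows from (2) and (5). For $\beta^2\ge\epsilon$ we use the complex shift of [9]; by (2) it suffices to treat the unrestricted trace. In the time-discretized integral over phases, shift $\Phi_j(\tau)$ by $ig_j(\tau)/K$, with $g$ periodic, and take moduli. In the limit,
$$
\ln\alpha_{kl}\le-\frac{g_k(0)-g_l(0)}K+\int_0^\beta\!d\tau\sum_j\Big[\frac{\dot g_j^2}{2K}+K\Big(\cosh\frac{g_{j+1}-g_j}K-1\Big)\Big].\tag{8}
$$
Choose the Green function
$$
g_j(\tau)=\frac1\beta\sum_m\sum_{n\in\mathbb Z}\frac{u_m(j)\Delta_me^{2\pi in\tau/\beta}}{\lambda_m^2+(2\pi n/\beta)^2}.
$$
Then $g_k(0)-g_l(0)$ and $\int\sum_j[\dot g_j^2+(g_{j+1}-g_j)^2]\,d\tau$ both equal $G$. The term $n=0$ contributes at most $1/\beta$ to $|g_{j+1}-g_j|$. The others contribute at most $\sum_m|u_m(j+1)-u_m(j)||\Delta_m|/2\lambda_m\le2$. The argument of the cosh is therefore $O(K^{-4/5})$, and (8) gives $-\ln\alpha_{kl}\ge(1-C\epsilon)G/2K$, as required.

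Let us now turn to the lower bound. Its building block is the single-junction weight
$$
p_t(n)=\mathbb E\big[e^{-\frac D2\int_0^tX^2d\tau};\ X(t)=n\big],
$$
where $X$ is one of the above walks, started at zero. Put $b=Kt$ and $\kappa=2\ln[p_t(0)/p_t(1)]$, and assume $Dt\le\frac12$ and $bDt\le\frac12$. We shall need three properties:
$$
p_t(n+1)\,p_t(n-1)\ge e^{-\kappa}p_t(n)^2,\tag{9}
$$
$$
\kappa/2\le\ln[I_0(b)/I_1(b)]+Dt,\tag{10}
$$
$$
p_t\succeq\gamma_v,\quad\gamma_v(n)=e^{-n^2/2v},\qquad\text{if }1\le v\le c\sqrt b.\tag{11}
$$
The first is (7), because the two examples show that $p_t\succeq p_t$.

To prove (10) we use the phase representation
$$
w(\theta)=\sum_np_t(n)e^{in\theta}=\mathbb E\,e^{-K\int_0^t[1-\cos(\theta+B)]d\tau},
$$
where $B$ is a Brownian motion of variance $D\tau$. Write $t^{-1}\int_0^te^{iB}d\tau=\varrho e^{i\vartheta}$ and $Y=1-\varrho\cos\vartheta$. Then $p_t(n)=e^{-b}\,\mathbb E[I_n(b\varrho)\cos n\vartheta]$ and $\mathbb EY\le Dt/4$. The function $I_1(x)/x$ increases, $I_1(x)/xI_0(x)$ decreases, and $(\ln I_0)'\le1$. Therefore
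$$
I_1(b\varrho)\cos\vartheta\ge\frac{I_1(b)}{I_0(b)}I_0(b\varrho)-YI_1(b),\qquad I_0(b\varrho)\ge(1-bY)I_0(b).
$$
Averaging gives $p_t(1)/p_t(0)\ge(1-Dt/3)I_1(b)/I_0(b)$, and (10) follows.

For (11) it suffices to show that
$$
f(\theta)=\sum_n\frac{\gamma_v(n)}{\bar p(n)}e^{in\theta}\ge0,\qquad\bar p=\frac{p_t}{p_t(0)}.
$$
The kernel of the pair $(p_t,\gamma_v)$ is then that of $(p_t,p_t)$ times a positive definite function of $(u-u')/2$. From $1-\cos(x+y)\le2(1-\cos x)+2(1-\cos y)$ and Jensen's inequality one finds, for $|\theta|\le\pi$,
$$
e^{-b\theta^2-1/4}\le w(\theta)\le e^{-b\theta^2/\pi^2}\,\mathbb Ee^{bY}\le\sqrt2\,e^{-b\theta^2/\pi^2}.
$$
Hence the entire function $\bar p(z)=\int_{-\pi}^\pi we^{iz\theta}d\theta/\int_{-\pi}^\pi w\,d\theta$ obeys $|\bar p-1|\le\frac12$ for $|z|\le R=c\sqrt b$. The Taylor coefficients of $1/\bar p$ thus satisfy $c_0=1$ and $|c_j|\le2R^{-j}$. By (9) and (10), $1/\bar p(n)\le e^{\kappa n^2/2}\le e^{n^2/4v}$. Keeping the terms with $j<j_0=\lceil v\rceil$ therefore leaves an error of at most $5(2|n|/R)^{j_0}e^{n^2/4v}$ at every integer $n$, as one checks separately for $|n|\le R/2$ and $|n|>R/2$.

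The retained terms contribute $\sum_jc_j(-i\partial_\theta)^jV$ to $f$, where $V(\theta)=\sqrt{2\pi v}\sum_me^{-v(\theta+2\pi m)^2/2}$. One has $|V(\theta+z)|\le e^{v|z|^2/2+Cv|z|}V(\theta)$. Cauchy's estimate on a circle of radius $j/v$ then gives $|V^{(j)}|\le(Cv)^jV$ for $j<j_0$. Summing the error over $n$, we obtain
$$
f\ge V\Big[1-2\sum_{j\ge1}(Cv/R)^j\Big]-C\sqrt v\,(Cv/R)^{j_0}.
$$
Since $V\ge\sqrt v\,e^{-\pi^2v/2}$, this is positive when $v/R$ is small enough, which proves (11).

We return to the array. In a time interval with a chosen reference time, write $h(\tau)=\bar h+X(\tau)$, where $\bar h$ is the value at that time. For $0<y\le1$,
$$
\sum_j(h_j-h_{j-1})^2\le(1+y)\sum_j(\bar h_j-\bar h_{j-1})^2+\frac8y\sum_jX_j^2.\tag{12}
$$
Dropping the offsets and using the right-hand side in (6) lowers the ratio $Z(s)/Z(0)$. It also decouples the $X_j$, which produce weights $p_t$ with $D=8/yK$. This is a continuous-time analogue of the graph surgery of [13].

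For $\beta^2\le\epsilon$ take the single interval $[0,\beta]$, reference time $0$ and $y=1$. Then (10) gives
$$
\alpha_{kl}\ge\big[p_\beta(1)/p_\beta(0)\big]^r\ge\big(\alpha_{cl}\,e^{-8\beta/K}\big)^r.
$$
In this range $\beta/K=O(\epsilon)\ln(1/\alpha_{cl})$, so (4) is proved at high temperature.

For $\beta^2\ge\epsilon$ divide $[0,\beta]$ into $M=\lceil\beta/\epsilon\rceil$ intervals of length $\delta\in[\epsilon/2,\epsilon]$, and take $y=\epsilon$. Place each reference time at distance $t_2=\epsilon^2$ from the left end of its interval and $t_1=\delta-t_2$ from the right end. The reference values form an integer field $h$ on the cylinder $\{0,\dots,N_s\}\times\mathbb Z_M$, vanishing on the two boundary circles $\partial$. Spatial edges carry the weight $e^{-(1+\epsilon)\delta x^2/2K}$ and interior temporal edges the convolution $p_{t_1}*p_{t_2}$. Since $Kt_2=K^{1/5}$, property (11) and a second use of (7) allow us to replace every $p_{t_2}$ by $\gamma_v$, with $v=K^{1/20}$. Thus
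$$
\alpha_{kl}\ge\frac{\tilde Z(s)}{\tilde Z(0)},\qquad\tilde Z(s)=\sum_h\prod_ef_e(\nabla_eh+s_e),\tag{13}
$$
where $f_e$ are the resulting weights. Here $s_e=s_j$ on the edge which closes the time circle at $j$, and $s_e=0$ elsewhere.

Up to constant factors all the weights have the form
$$
f_e(x)=\int\mu_e(\psi)\,e^{-(x-\psi)^2/v}d\psi,\qquad-(\ln\mu_e)''\le\kappa_e,\tag{14}
$$
with $\mu_e$ positive, even and integrable. On spatial edges $\mu_e$ is Gaussian and $\kappa_e=[1+O(\epsilon)]\delta/K$.

On temporal edges $\mu_e(\psi)=\sum_np_{t_1}(n)e^{-(\psi-n)^2/v}$. Then $-(\ln\mu_e)''=2/v-4\,\mathrm{Var}(\pi_1)/v^2$, where $\pi_1(n)$ is the normalized summand. Let $\pi_0\propto e^{-\kappa'(n-n_0)^2/2}$, with $\kappa'=\kappa+2/v$ and $n_0$ chosen so that the two means agree. By (9), $\ln(\pi_1/\pi_0)$ is convex. Equality of the means then forces the set $\{\pi_1<\pi_0\}$ to be empty or a finite interval $[n_1,n_2]$. In the latter case $\sum_n(n-n_1)(n-n_2)(\pi_1-\pi_0)\ge0$. Hence
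$$
\mathrm{Var}(\pi_1)\ge\mathrm{Var}(\pi_0)\ge1/\kappa'-Ce^{-cv},
$$
the last step by Poisson summation. We may thus take $\kappa_e=\kappa+Ce^{-cv}$, which is at most $(1+C\epsilon)/K\delta$ by (10).

The central estimate states that phase slips have little effect. *For weights of the form (14) with $v$ large, any integer $s_e$, and any real field $\sigma$ vanishing on $\partial$,*
$$
\frac{\tilde Z(s)}{\tilde Z(0)}\ge\exp\Big[-\frac12\sum_e(\kappa_e+e^{-cv})\,\zeta_e^2\Big],\qquad\zeta=s-\nabla\sigma.\tag{15}
$$

Let us check that this completes the proof of (4). Consider the functional $\int_0^\beta\sum_j[\dot\varphi_j^2+(\varphi_j-\varphi_{j-1})^2]d\tau$ on real paths with $\varphi_0=\varphi_{N_s}=0$ and $\varphi(\beta)=\varphi(0)+s$. The component of $s$ on the $m$-th sine mode is $\Delta_m/\lambda_m$, and minimizing mode by mode gives the value $G$. Let $-\sigma$ be the average of the minimizer over each time interval. On spatial edges $\zeta$ is an average of $\varphi_j-\varphi_{j-1}$. On temporal edges $\zeta/\delta$ is an average of $\dot\varphi_j$ with a triangular weight. Jensen's inequality gives
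$$
\delta\sum_{\rm spatial}\zeta_e^2+\delta^{-1}\sum_{\rm temporal}\zeta_e^2\le G.
$$
Since $e^{-cv}\le\epsilon\delta/K$, equations (13) and (15) yield $-\ln\alpha_{kl}\le(1+C\epsilon)G/2K$.

It remains to prove (15). We follow the strategy of Fröhlich and Spencer [6], with rapidly growing scales as in [14]. Their iterated trigonometric identity will be replaced by a single positivity argument, and the estimates will not depend on the shape of the cylinder. Put $\chi=\nabla\phi+s-\psi$, with $\phi$ real and zero on $\partial$. Poisson summation gives
$$
\tilde Z(s)=\sum_\rho\int d\phi\,d\psi\,\prod_e\mu_e(\psi_e)\;e^{-\|\chi\|^2/v}\,e^{2\pi i\,\rho\cdot\phi},\tag{16}
$$
where the integer charges $\rho_x$ on interior vertices are the phase slips. The sum converges absolutely after the $\phi$ integration. We may therefore impose a cutoff on $|\rho_x|$ and prove bounds independent of it.

We first group the charges, by a rule like the one used for error correction in [15]. Let $L_{j+1}=L_j^{3/2}$, with $L_0$ a large numerical constant, and let $|x-x'|$ be the graph distance. A nonempty subset $A$ of the support of $\rho$ is *$j$-isolated* if its diameter is at most $2L_j$ and its distance from the rest of the support exceeds $L_{j+1}/4$. It is *$j$-removable* if, in addition, it is neutral or its distance from $\partial$ is at most $L_{j+1}/4$. For $j=0,1,\dots$ remove all $j$-removable sets from the remaining configuration. Everything is eventually removed.

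A *cluster* $P$ of level $\nu$ is a configuration $\pm\rho_P$, with support $S_P$, which is removed in one piece at step $\nu$. Two clusters are *compatible* if their distance exceeds $L_{\min(\nu,\nu')+1}/4$. The pieces removed from any configuration have this separation by construction. Under this separation the pieces present at step $j$ are more than $L_{j+1}/4$ apart, so the rule acts on each as if it were alone. Configurations therefore correspond one to one to compatible families $\mathcal N$ with a sign for each member, and
$$
\sum_\rho e^{2\pi i\rho\cdot\phi}=\sum_{\mathcal N}\prod_{P\in\mathcal N}2\cos(2\pi\rho_P\cdot\phi).\tag{17}
$$

Next we count the clusters. For $j<\nu$ let $J_j$ be the number of $j$-isolated subsets of $S_P$. None is removable, so each is charged and farther than $L_{j+1}/4$ from $\partial$. Define
$$
\mathcal A_P=\|\rho_P\|_1+\sum_{j<\nu}J_j\ln L_j.
$$
Let $N_j$ be the largest number of points of $S_P$ with mutual distances above $L_j$. Take a set realizing $N_{j+1}$. Each of its points either has a partner in $S_P$ at a distance in $(L_j,L_{j+1}/3]$, or belongs to its own $j$-isolated set. The points and their partners are mutually more than $L_j$ apart, so $N_j\ge2N_{j+1}-J_j$. Multiplying by $\ln L_{j+1}=\frac32\ln L_j$ and summing over $j<\nu$ gives
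$$
\sum_{j\le\nu}N_j\ln L_j\le4N_0\ln L_0+3\sum_{j<\nu}J_j\ln L_j\le C\mathcal A_P.\tag{18}
$$
In particular $L_{\nu+1}\le e^{C\mathcal A_P}$.

Say that $P$ is *near* $x$ if $S_P$ comes within $L_{\nu+1}$ of $x$. Such a support is specified by the sets $S_{\nu+1}=\{x\},S_\nu,\dots,S_0,S_{-1}=S_P$, where for $0\le j\le\nu$ the set $S_j$ is a maximal $L_j$-separated subset of $S_P$. Each $S_j$ lies within $2L_{j+1}$ of $S_{j+1}$. Given the sizes $m_j=|S_j|$, it can be chosen in at most
$$
(25L_{j+1}^2m_{j+1})^{m_j}/m_j!\le(25L_{j+1}^2)^{m_j}e^{m_{j+1}}
$$
ways. If $\mathcal A_P\le n$, then by (18) the product of these numbers is at most $e^{Cn}$. The same bound holds for the number of choices of the sizes and of the charges. Consequently, for a numerical constant $C_1$ and every $x$,
$$
\sum_{P\text{ near }x}e^{-C_1\mathcal A_P}\le1.\tag{19}
$$

We can now rewrite (17) with positive coefficients. Set $y_P=e^{-(C_1+1)\mathcal A_P}$. By (19), the sum of $y_{P'}e^{|S_{P'}|}$ over all $P'$ incompatible with $P$ is at most $|S_P|$. Under this condition the Kotecký-Preiss theorem [16] states that the partition function of compatible families drawn from any set of clusters has no zero for activities of modulus at most $y_P$. By continuity it is positive at the activities $-y_P$. Write each factor in (17) as $(y_P+2\cos)-y_P$ and expand. Then (17) becomes
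$$
\sum_{\mathcal N}c_{\mathcal N}\prod_{P\in\mathcal N}\big[1+2y_P^{-1}\cos(2\pi\rho_P\cdot\phi)\big],\qquad c_{\mathcal N}>0.\tag{20}
$$
Indeed, $c_{\mathcal N}$ is $\prod_{P\in\mathcal N}y_P$ times the partition function, at activities $-y$, of the clusters compatible with $\mathcal N$. These coefficients form Shearer's measure, known from the Lovász local lemma [17].

The large factors $y_P^{-1}$ will be compensated by a complex shift. For fixed $\mathcal N$ we construct fields $a_P$, zero on $\partial$ and with gradients on disjoint sets of edges, such that
$$
\rho_{P'}\cdot a_P=0\ \ (P'\ne P),\qquad2\pi\rho_P\cdot a_P-\|\nabla a_P\|^2\ge c\mathcal A_P.\tag{21}
$$
Surround each cluster of $\mathcal N$ by a *halo*, a ball of radius $3L_\nu$ centred at one of its points. Let $d_j$ be the path distance when edges inside halos of level below $j$ have length zero. We claim that
$$
d_j(x,x')\ge\theta_j|x-x'|-L_j,\qquad\theta_j=1-35\sum_{i<j}L_i^{-1/2}\ge\tfrac12.\tag{22}
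$$
This is clear for $j=0$. A shortest path for $d_{j+1}$ can be taken to cross each halo of level $j$ at most once. Suppose it crosses $m$ of them, and let $\Sigma$ be the sum of the end-to-end distances of the $m+1$ remaining segments. These halos are at least $L_{j+1}/5$ apart, so $m\le1+5\Sigma/L_{j+1}$. Moreover $|x-x'|\le\Sigma+6mL_j$, and by induction $d_{j+1}\ge\theta_j\Sigma-(m+1)L_j$. Eliminating $m$ and $\Sigma$ gives $d_{j+1}\ge\theta_{j+1}|x-x'|-8L_j$, which proves (22).

Let $F_j(t)=\ln(L_{j+1}/30t)$ for $L_j\le t\le L_{j+1}/30$, continued by constants outside this range. To each $j$-isolated $A\subset S_P$, with $j<\nu$, associate the field $F_j(d_j(x,A))$ multiplied by the sign of the charge of $A$. Its modulus on $A$ is at least $\frac14\ln L_j$. By (22) it vanishes at distances $L_{j+1}/10$ or more from $A$, and hence on $\partial$ and on $S_P\setminus A$. Its gradient at distance $t$ from $A$ is at most $C/(L_j+t)$, so the squared norm of the gradient is at most $C\ln L_j$. These gradients live at distances between $L_j-1$ and $L_{j+1}/10+1$ from $S_P$, and have disjoint supports for different pairs $(j,A)$.

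Add all these fields to the field $\operatorname{sgn}\rho_P$. The sum $a$ satisfies $\rho_P\cdot a\ge\mathcal A_P/4$ and $\|\nabla a\|^2\le C\mathcal A_P$. A small numerical multiple $a_P$ of it therefore obeys the inequality in (21).

To check the remaining properties, let $P'\ne P$ have level $\nu'$. If $\nu'\ge\nu$, compatibility shows that $a_P$ vanishes on $S_{P'}$. If $\nu'<\nu$, it shows that $\operatorname{sgn}\rho_P$ and the terms with $j\le\nu'$ vanish on the halo of $P'$. The terms with $j>\nu'$ are constant on that halo by construction. When $P'$ is charged it lies within $L_j$ of $\partial$, so this constant is zero. In all cases $\rho_{P'}\cdot a_P=0$. Finally, $\nabla a_P$ is supported inside the halo of $P$ and vanishes inside halos of lower level, while halos of equal level are disjoint. The gradients of different $a_P$ thus have disjoint supports.

Insert (20) in (16) and expand the product in exponentials. In the term with charge $\sum_Pe_P\rho_P$, where $e_P=0,\pm1$, shift $\phi$ by $iv\sum_Pe_Pa_P$. Because of (21) and the disjoint gradients, the terms recombine into
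$$
\tilde Z(s)=\sum_{\mathcal N}c_{\mathcal N}\int d\phi\,d\psi\,\prod_e\mu_e(\psi_e)\;e^{-\|\chi\|^2/v}\prod_{P\in\mathcal N}(1+z_P\cos\Theta_P).\tag{23}
$$
Here $\Theta_P=2\pi\rho_P\cdot\phi-2\chi\cdot\nabla a_P$ and, for large $v$,
$$
z_P=2y_P^{-1}e^{-v(2\pi\rho_P\cdot a_P-\|\nabla a_P\|^2)}\le e^{-cv\mathcal A_P}.
$$
The integrand is now positive.

Substitute $\phi\to\phi-\sigma$ and $\psi\to\psi+\zeta$. This removes $s$ from $\chi$. The integrand then differs from that of $\tilde Z(0)$ only by the shift $\zeta_e$ in $\mu_e$ and the shift $-2\pi\rho_P\cdot\sigma$ in $\Theta_P$. Average it with its image under $(\phi,\psi)\to-(\phi,\psi)$, which reverses both shifts, and bound the arithmetic mean by the geometric mean. Using (14) and $|\partial_\Theta^2\ln(1+z\cos\Theta)|\le Cz$, we find
$$
\ln\frac{\tilde Z(s)}{\tilde Z(0)}\ge-\frac12\sum_e\kappa_e\zeta_e^2-C\sum_Pz_P\operatorname{dist}(\rho_P\cdot\sigma,\mathbb Z)^2,\tag{24}
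$$
where the last sum has been extended to all clusters.

Join every point of $S_P$ by a path of length at most $L_{\nu+1}$ to a base point, taken in $S_P$ if $P$ is neutral and in $\partial$ otherwise. Since $\nabla\sigma=-\zeta$ modulo integers, the Schwarz inequality bounds the squared distance in (24) by $\|\rho_P\|_1^2L_{\nu+1}\sum_e\zeta_e^2$, with $e$ restricted to edges within $L_{\nu+1}$ of $S_P$. The prefactor is at most $e^{C\mathcal A_P}$. Summing first over $P$ with the help of (19) bounds the modulus of the last term of (24) by $\frac12e^{-cv}\sum_e\zeta_e^2$. This proves (15), and with it (4).

Let us finally discuss the physical consequences. For two wells, with $\hbar\omega_{cl}=\sqrt{E_CE_J}$, result (4) reads
$$
-\ln\alpha=[1+O(\epsilon)]\Big[\ln\frac1{\alpha_{cl}}+\frac{\hbar\omega_{cl}}{4E_J}\Big(\coth\frac{\hbar\omega_{cl}}{2T}-\frac{2T}{\hbar\omega_{cl}}\Big)\Big]
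$$
at all temperatures. For a long array at $T>0$, let $1/\xi$ be any limit point of $-r^{-1}\ln\alpha_{kl}$ as $r\to\infty$. Since $W$ stays bounded, (2) and (4) give, in the commensurate case,
$$
\ln\frac1{\alpha_{cl}}\le\frac1\xi\le(1+C\epsilon)\ln\frac1{\alpha_{cl}}\qquad\text{for every }T>0.\tag{25}
$$
The decay rate found in [1] at high temperature therefore holds, with the same relative accuracy, even when almost all the modes are frozen.

With offsets the right inequality in (25) is unchanged. For a converse we follow [18] and conjugate the trace with $e^{-y\,s\cdot h}$. This multiplies $e^{i(\Phi_k-\Phi_l)}$ by $e^{-yr}$ and changes the Hermitian part of $\hat H$ by at most $rE_J(\cosh y-1)$ in norm. The Trotter formula and Hölder's inequality then give $1/\xi\ge y-(E_J/T)(\cosh y-1)$. Choosing $y=T/E_J\le1$, we obtain
$$
\xi=\frac{2E_J}{T}\Big[1+O\Big(\epsilon+\frac T{E_J}\Big)\Big]\tag{26}
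$$
for arbitrary filling and arbitrary, even random, offsets.

Quantum fluctuations act instead on the amplitude. Far from the ends of a long array, with $\lambda=2\sin(p/2)$ and $\beta\ge1$, equation (3) becomes
$$
W=\eta\int_0^\pi\!dp\,\frac{1-\cos pr}{\lambda}\Big(\coth\frac{\beta\lambda}2-\frac2{\beta\lambda}\Big)=\eta\,[\ln\min(r,\beta)+O(1)],
$$
where $\eta=1/2\pi K$. At $T=0$ the commensurate correlations thus decay as $r^{-\eta[1+O(\epsilon)]}$, and no choice of offsets makes the decay faster. (The exponent printed in the preprint version of [5] is smaller by a factor of two.)

The interference peaks of the momentum distribution exceed the incoherent signal by the factor $N_s^{-1}\sum_{k,l}\alpha_{kl}$, whose classical value is $(1+\alpha_{cl})/(1-\alpha_{cl})\simeq4E_J/T$ [1]. For $T\le\hbar\omega_0$ we sum the bounds (4), in which distances below $\beta$ contribute only a fraction $O(1/K)$. For an infinite commensurate array the factor becomes
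$$
\frac{4E_J}T\Big(\frac T{\hbar\omega_0}\Big)^{\eta[1+O(\epsilon)]}[1+O(\epsilon)].\tag{27}
$$

In conclusion, thermal and quantum decoherence add in the logarithm of the coherence factor, with a relative error that is uniform in temperature, distance and size. Thermal fluctuations fix the coherence length, while quantum fluctuations reduce the height of the peaks. We have not evaluated the numerical constants, and our error is too large to resolve the Hartree correction of order $\sqrt{E_C/E_J}$ proposed in [5]. The upper bound (4) at general filling and the neighbourhood of the insulating transition remain to be treated.

&nbsp;

[1] L. Pitaevskii and S. Stringari, Phys. Rev. Lett. **87**, 180402 (2001).

[2] R. Gati, B. Hemmerling, J. Fölling, M. Albiez, and M. K. Oberthaler, Phys. Rev. Lett. **96**, 130404 (2006).

[3] R. M. Bradley and S. Doniach, Phys. Rev. B **30**, 1138 (1984).

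[4] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[5] A. Cuccoli, A. Fubini, V. Tognetti, and R. Vaia, Phys. Rev. A **64**, 061601 (2001); cond-mat/0107387.

[6] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981). See also V. Kharash and R. Peled, arXiv:1711.04720.

[7] J. Park and W. Wu, arXiv:2610.10083.

[8] OpenAI, *BKT universality for height and planar spin fields*, preprint (2026), github.com/openai/math.

[9] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[10] O. Bolina and J. R. Parreira, math-ph/9905004.

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970). For quantum rotors see T. Miyao, arXiv:1507.05355. The second inequality (2) is a direct application of Ginibre's method.

[12] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017). For fluctuations of shifted integer-valued fields see also C. Garban and A. Sepúlveda, arXiv:2002.12284.

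[13] M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.

[14] D. H. U. Marchetti, A. Klein, and J. F. Perez, J. Stat. Phys. **60**, 137 (1990).

[15] S. Bravyi and J. Haah, Phys. Rev. Lett. **111**, 200501 (2013).

[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[17] J. B. Shearer, Combinatorica **5**, 241 (1985); A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).

[18] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
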